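\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\les}{\lesssim}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\title[High order correctors without Green's function estimates]
{High order correctors in stochastic homogenization without Green's function estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

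\begin{document}

\begin{abstract}
We give a short proof of Gu's theorem on high order correctors for random
conductances on $\Z^d$. Under a log-Sobolev inequality, the $n$-th order
corrector has a stationary gradient if $d\geq 2n-1$ and is stationary if
$d\geq 2n+1$, with moments of all orders. The energy estimate is the only
elliptic estimate we need, and the first order case is proved along with the
others. The restriction on the dimension comes from a Hilbert--Schmidt bound
on products of stationary operators.
\end{abstract}

\maketitle

\section{Main result}

Error estimates in stochastic homogenization rest on moment bounds for
correctors. These bounds are usually derived from a regularity theory for the
random operator, in the form of Green's function estimates or of large scale
Lipschitz and Calder\'on--Zygmund estimates.

We work on the lattice. Let $\B$ denote the nearest neighbor edges of $\Z^d$,
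and let $e_1,\ldots,e_d$ be the coordinate vectors. The conductances
$(\omega_e)_{e\in\B}$ are the coordinates of $\Omega=(\delta,1)^{\B}$, where
$\delta>0$. They are i.i.d., and $\la\cdot\ra$ is the expectation. Put
$a_i(x)=\omega_{(x,x+e_i)}$, $a=\mathrm{diag}(a_1,\ldots,a_d)$, and
\begin{gather*}
\nabla_if(x)=f(x+e_i)-f(x),\qquad \nabla_i^*f(x)=f(x-e_i)-f(x),\\
L=\nabla^*a\nabla=\sum_{i=1}^d\nabla_i^*a_i\nabla_i .
\end{gather*}
Gloria and Otto \cite{GO} proved that for $d\geq3$ the first order corrector
equation $L\phi_{e_i}=-\nabla_i^*a_i$ has a stationary solution with finite
moments. Gu \cite{Gu} extended this to correctors of every order. Our aim is
to prove Gu's theorem from scratch, with no regularity theory.

\subsection{High order correctors}

As in \cite{Gu}, we assume that there is $\rho>0$ such that the log-Sobolev
inequality
\begin{equation}\label{eq:lsi}
\Big\la\zeta^2\log\frac{\zeta^2}{\la\zeta^2\ra}\Big\ra
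\leq\frac1\rho\Big\la\sum_{e\in\B}|\partial_e\zeta|^2\Big\ra,
\qquad \partial_e=\frac{\partial}{\partial\omega_e},
\end{equation}
holds. We will only apply it to bounded continuous $\zeta$ that are $C^1$ in
each conductance.

Write $Pf=f-\la f\ra$. The formal two-scale expansion leads to the following
hierarchy \cite[Section 2]{Gu}. Start from $\psi_0=1$. At order $n$, choose
$i\in\{1,\ldots,d\}$ and one of the three sources
\begin{equation}\label{eq:source}
F_n=\begin{cases}
\nabla_i^*(a_i\psi_{n-1}),\\
P(a_i\nabla_i\psi_{n-1}),\\
P(a_i\psi_{n-2}),
\end{cases}
\end{equation}
where only the first is allowed for $n=1$. The choices at different orders are
arbitrary, and we fix them from now on. The corrector $\psi_n$, and the
regularized corrector $\psi_n^\lambda$ with mass $\lambda>0$, are the
stationary, square integrable, zero-mean solutions of
\begin{equation}\label{eq:cor}
L\psi_n=F_n,\qquad(\lambda+L)\psi_n^\lambda=F_n .
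\end{equation}
They are unique whenever they exist. In particular $\psi_1=-\phi_{e_i}$, and
by linearity the sign plays no role.

\begin{thm}[{\cite[Theorem 1.1]{Gu}}]\label{t:main}
Let $n\geq1$ and $p\geq1$. There is a constant $C=C(d,\delta,\rho,p)$ with the
following properties.
\begin{enumerate}
\item[(i)] If $d\geq2n-1$, then $\psi_1,\ldots,\psi_{n-1}$ exist, and
\[
\la|\nabla\psi_n^\lambda|^p\ra\leq C\qquad\text{for all }\lambda>0.
\]
The equation $L\psi=F_n$ has a solution whose gradient is stationary, has mean
zero, and obeys the same bound.
\item[(ii)] If $d\geq2n+1$, then also
\[
\la|\psi_n^\lambda|^p\ra\leq C\qquad\text{for all }\lambda>0.
\]
The stationary corrector $\psi_n$ exists and obeys the same bound.
\end{enumerate}
\end{thm}

\begin{rem}
The statement in \cite{Gu} is for $n\geq2$, and the case $n=1$ is an input
there. Here it needs no separate treatment. Independence is not needed either:
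the proof applies to any stationary ergodic law satisfying \eqref{eq:lsi}.
\end{rem}

The qualitative theory is due to Kozlov \cite{Ko} and
Papanicolaou--Varadhan \cite{PV}. The method of differentiating with respect
to a conductance and applying a functional inequality goes back to
Naddaf--Spencer \cite{NS} and Gloria--Otto \cite{GO}. Gu implements it by
proving pointwise decay of $\partial_e\psi_n^\lambda(x)$ in the distance from
$e$ to $x$. This relies on the annealed bounds of Marahrens--Otto \cite{MO}
for the first and mixed second derivatives of the Green's function, which rely
in turn on the heat kernel bounds of Delmotte--Deuschel \cite{DD}. In the
continuum, second order correctors were estimated in \cite{BFFO}, and bounds
at all orders for Gaussian ensembles are given in
\cite[Proposition 2.2]{DO}. These works use large scale regularity and
Calder\'on--Zygmund theory for the random operator; see \cite{JO} for a direct
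approach to the latter. At small ellipticity contrast, high order correctors
can also be studied through Bourgain's perturbation series \cite{Bo,DLP}.

\medskip

Our strategy is to estimate only the sum over $e$ in \eqref{eq:lsi}, and never
its individual terms. We write the correctors as products of operators applied
to the constant $1$. Each factor is either uniformly bounded on
$\ell^2(\Z^d)$, or a regularization of the deterministic multiplier
$(\nabla^*\nabla)^{-1/2}$. The multiplier occurs $n$ times in $\psi_n$ and
$n-1$ times in $\nabla\psi_n$. If it occurs $k<d/2$ times in a product, then
stationarity alone bounds the second moment of the $\ell^2$ norm of a row of
the product. A derivative $\partial_e$ cuts the product into two products of
the same kind, and so \eqref{eq:lsi} yields all higher moments by induction on
$k$.

Several ingredients are borrowed. The absorption of the top order term by means
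of the energy estimate and \eqref{eq:lsi} comes from \cite{MO}. It was used for
gradients of correctors in \cite{BMN,BO} and in \cite[Section 2.3]{Gu}, where
the computation behind \eqref{eq:S0} below can be found. We carry out the
absorption with the differential inequality of Gross \cite{Gr} and
Aida--Stroock \cite{AS}. Exchanging the two variables of a kernel by
stationarity is an idea from \cite{DD}, and Fourier analysis serves as a
substitute for regularity theory in \cite{CN,CGO}. The estimate in
Section~\ref{s:p2} is an instance of H\"older's inequality for a trace
\cite{FK}. Our contribution is to apply this inequality to the corrector
hierarchy and to run the induction over all products at once. We prove each of
these ingredients in the form we need.

\medskip

Section~\ref{s:bounds} contains all the estimates, and Section~\ref{s:disc}
compares them with the pointwise approach. The routine passage to zero mass is
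in Appendix~\ref{s:limit}.

\subsection{Notations}

\begin{itemize}
\item The shifts on $\Omega$ are $(\tau_z\omega)_e=\omega_{z+e}$. A field $f$
is stationary if $f(x;\omega)=f(0;\tau_x\omega)$. An operator $K$ on
$\ell^2=\ell^2(\Z^d)$ is stationary if its kernel satisfies
$K(x+z,y+z;\omega)=K(x,y;\tau_z\omega)$.
\item The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Inside $\|\cdot\|_p$ or
$\la\cdot\ra$, a stationary field without an argument is evaluated at the
origin.
\item For a stationary operator $K$, with adjoint $K^*$, we set
\[
\|K\|_\op=\sup_\omega\|K\|_{\ell^2\to\ell^2},\qquad
r_K(x)=\Big(\sum_y|K(x,y)|^2\Big)^{1/2}.
\]
The row norm $r_K$ is a stationary field, and $r_K\leq\|K\|_\op$.
\item If $X$ takes values in $\R$ or $\ell^2$, then $|X|$ is its norm,
$|\partial X|=(\sum_e|\partial_eX|^2)^{1/2}$, and $\|\partial X\|_p$ is the
$L^p(\Omega)$ norm of $|\partial X|$.
\item $\one_z$ is multiplication by the indicator function of the site $z$.
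\item The constant in $\les$ depends only on $d,\delta,\rho$ and the order of
the moment being estimated. It never depends on a mass.
\end{itemize}

\section{Moment bounds for the regularized hierarchy}\label{s:bounds}

We begin by factoring the correctors. We then bound their moments assuming an
estimate on row norms, which is proved last.

\subsection{Correctors as products of operators}\label{s:words}

Given a mass $\nu>0$, we supplement $\nabla_1,\ldots,\nabla_d$ with an operator
$\nabla_0$ and define
\begin{gather*}
\nabla_0=\nabla_0^*=(\nu+\nabla^*\nabla)^{1/2},\qquad\Lambda=\nabla_0^{-1},\\
T_{ij}=\nabla_i(\nu+L)^{-1}\nabla_j^*\qquad(0\leq i,j\leq d).
\end{gather*}
The symbol $\nabla$ still means $(\nabla_1,\ldots,\nabla_d)$.

A positive mass removes all questions of convergence. If $A$ is $L$ or
$\nabla^*\nabla$, then $A$ has range one and $0\leq A\leq4d$ on $\ell^2$.
Expand $(\nu+A)^s$ in powers of $(4d-A)/(4d+\nu)$. The $m$-th term has range
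$m$, and its norm is exponentially small in $m$. Hence the kernels of the above
operators are continuous in $\omega$ and decay exponentially, uniformly in
$\omega$ for fixed $\nu$. In particular the operators act on bounded stationary
fields. By the resolvent identity they depend smoothly on each $\omega_e$, as
operators on $\ell^2$ and on $\ell^\infty$.

The bound that is uniform in $\nu$ is the energy estimate
\begin{equation}\label{eq:energy}
\|T_{ij}f\|\leq\delta^{-1}\|f\|.
\end{equation}
It holds both on $\ell^2$ and on bounded stationary fields with the inner
product $(f,g)=\la fg\ra$. Indeed, in either space
$\|\nabla_0v\|^2=\nu\|v\|^2+\sum_{i=1}^d\|\nabla_iv\|^2$, so
$v=(\nu+L)^{-1}\nabla_j^*f$ satisfies
\[
\delta\|\nabla_0v\|^2\leq(v,(\nu+L)v)=(\nabla_jv,f)\leq\|\nabla_0v\|\,\|f\|,
\]
and $\|T_{ij}f\|=\|\nabla_iv\|\leq\|\nabla_0v\|$.

Fix two masses $\lambda,\mu>0$. A \emph{word} is a sequence of at most $3d$
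letters from the list
\[
a_i\quad(1\leq i\leq d),\qquad T_{ij}\quad(0\leq i,j\leq d),\qquad\Lambda,
\]
where each $T_{ij}$ and each $\Lambda$ may carry either mass. We use the same
symbol for a word and for the product of its letters, the empty product being
the identity. The \emph{degree} $\deg W$ is the number of letters $\Lambda$ in
$W$, and $\W_k$ is the finite set of words of degree at most $k$. This set is
closed under adjoints because $T_{ij}^*=T_{ji}$. By \eqref{eq:energy},
\begin{equation}\label{eq:deg0}
\|W\|_\op\leq\kappa:=\delta^{-3d}\qquad\text{for }W\in\W_0 .
\end{equation}

To a word $W$ we attach a bounded stationary field $u_W$. It is obtained by
applying the letters to the constant $1$, and subtracting the mean before each
$\Lambda$:
\[
u_{\emptyset}=1,\qquad u_{a_iW}=a_iu_W,\qquad u_{T_{ij}W}=T_{ij}u_W,\qquad
u_{\Lambda W}=\Lambda Pu_W .
\]

\begin{prop}\label{p:field}
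If $0\leq k<d/2$ and $p\geq2$, then $\|u_W\|_p\les1$ for all $W\in\W_k$.
\end{prop}

To apply this, let $d\geq2n-1$ and put a mass in every equation of the
hierarchy. That is, let $\chi_0=1$, and for $1\leq m\leq n$ let $\chi_m$ be
$(\nu+L)^{-1}$ applied to the source \eqref{eq:source} of order $m$, with
$\chi$ in place of $\psi$. We take $\nu=\mu$ for $m<n$ and $\nu=\lambda$ for
$m=n$. Taking the expectation of its equation shows that $\chi_m$ has mean
zero, and hence so does $\nabla_0\chi_m$. Therefore, for $0\leq j\leq d$,
\[
\nabla_j\chi_m=\begin{cases}
T_{ji}\,a_i\chi_{m-1},\\
T_{j0}\,\Lambda P(a_i\nabla_i\chi_{m-1}),\\
T_{j0}\,\Lambda P(a_i\chi_{m-2}),
\end{cases}
\qquad\text{and}\qquad\chi_m=\Lambda P\,\nabla_0\chi_m .
\]
By induction, $\nabla_j\chi_m=u_W$ for a word of degree $m-1$ with at most
$3m-1$ letters, and $\chi_m=u_W$ for a word of degree $m$ with at most
$3m\leq3d$ letters. Proposition~\ref{p:field} thus gives, for $1\leq m\leq n$,
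\begin{equation}\label{eq:chi}
\|\nabla\chi_m\|_p\les1,\qquad\text{and}\qquad
\|\chi_m\|_p\les1\quad\text{if }d\geq2m+1 .
\end{equation}
Theorem~\ref{t:main} follows by taking weak limits, first as $\mu\to0$ and then
as $\lambda\to0$; see Appendix~\ref{s:limit}.

\subsection{A proof of Proposition~\ref{p:field} by induction on the degree}

We need the analogous statement for row norms, whose proof we postpone to
Section~\ref{s:rows}.

\begin{prop}\label{p:row}
If $0\leq k<d/2$ and $p\geq2$, then $\|r_W\|_p\les1$ for all $W\in\W_k$.
\end{prop}

Both propositions rest on a formula for the derivative of a word. For
$e=(z,z+e_l)$ we have $\partial_eL=\nabla_l^*\one_z\nabla_l$, so that
\[
\partial_ea_i=1_{i=l}\,\one_z,\qquad
\partial_eT_{ij}=-T_{il}\one_zT_{lj},\qquad\partial_e\Lambda=0 .
\]
The product rule gives
\begin{equation}\label{eq:cut}
\partial_eW=\sum_{(U,V)}\pm\,U\one_zV,\qquad
\partial_eu_W=\sum_{(U,V)}\pm\,U\one_zu_V .
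\end{equation}
Here each way of writing $W=W_1a_lW_2$ contributes the pair $(W_1,W_2)$ with a
plus sign, and each way of writing $W=W_1T_{ij}W_2$ contributes
$(W_1T_{il},T_{lj}W_2)$ with a minus sign. No $P$ appears to the left of
$\one_z$ in the second formula, because $\partial_ePf=\partial_ef$.

We call these pairs, for all $l=1,\ldots,d$ together, the \emph{cuts} of $W$.
There are at most $3d^2$ of them, and they do not depend on $z$. In a cut,
neither $U$ nor $V$ is longer than $W$, so both are words, and
\[
\deg U+\deg V=\deg W .
\]
Define
\[
S(U,f)=\Big(\sum_z|U(0,z)|^2|f(z)|^2\Big)^{1/2}.
\]
Since $(U\one_zu_V)(0)=U(0,z)u_V(z)$ and
$(U\one_zV)(0,\cdot)=U(0,z)V(z,\cdot)$, the triangle inequality turns
\eqref{eq:cut} into
\begin{equation}\label{eq:sens}
|\partial u_W(0)|\leq\sum_{\text{cuts}}S(U,u_V),\qquad
|\partial W(0,\cdot)|\leq\sum_{\text{cuts}}S(U,r_V).
\end{equation}
In the second inequality, the row $W(0,\cdot)$ is viewed as an $\ell^2$-valued
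random variable. The first lemma estimates the terms of these sums.

\begin{lem}\label{l:S}
For a word $U$, a bounded stationary field $f$ and $p\geq2$,
\begin{align}
\|S(U,f)\|_p&\leq\kappa\|f\|_p\qquad\text{if }\deg U=0,\label{eq:S0}\\
\|S(U,f)\|_p&\leq\max\big(\|r_U\|_{2p},\|r_{U^*}\|_{2p}\big)\,\|f\|_{4p}
\qquad\text{in general}.\label{eq:S1}
\end{align}
\end{lem}

\begin{proof}
For any stationary operator $K$ and stationary field $g\geq0$, shifting by $-z$
gives
\begin{equation}\label{eq:swap}
\Big\la\sum_z|K(0,z)|^2g(z)\Big\ra=\Big\la\sum_z|K(-z,0)|^2g(0)\Big\ra
=\la r_{K^*}^2\,g\ra .
\end{equation}
By H\"older's inequality in $z$,
\[
\la S(U,f)^p\ra\leq\Big\la\sum_z|U(0,z)|^2\,r_U(0)^{p-2}\,|f(z)|^p\Big\ra .
\]
If $\deg U=0$, then $r_U,r_{U^*}\leq\kappa$, and \eqref{eq:swap} yields
\eqref{eq:S0}. In general, we apply the Cauchy--Schwarz inequality in
$(\omega,z)$ with the weight $|U(0,z)|^2$, and then \eqref{eq:swap}:
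\[
\la S(U,f)^p\ra^2\leq\la r_U^{2p-2}\ra\,\la r_{U^*}^2|f|^{2p}\ra
\leq\|r_U\|_{2p}^{2p-2}\,\|r_{U^*}\|_4^2\,\|f\|_{4p}^{2p}.
\]
As $4\leq2p$, this implies \eqref{eq:S1}.
\end{proof}

There is no loss of integrability in \eqref{eq:S0}. The second lemma allows us
to absorb terms of this kind.

\begin{lem}\label{l:gronwall}
Consider a finite family of bounded continuous random variables $X$ with values
in $\R$ or $\ell^2$, each $C^1$ in every conductance. Let
\[
M(p)=\max_X\big\|(1+|X|^2)^{1/2}\big\|_p .
\]
Suppose that $\|\partial X\|_p\leq AM(p)$ for all $X$ in the family and all
$p\in[2,q]$. Then $M(q)\leq e^{A^2q/(4\rho)}M(2)$.
\end{lem}

\begin{proof}
Let $\zeta=(1+|X|^2)^{1/2}$, so that $|\partial\zeta|\leq|\partial X|$. We
differentiate in $p$, apply \eqref{eq:lsi} to $\zeta^{p/2}$, and use H\"older's
inequality:
\[
\frac{d}{dp}\|\zeta\|_p^2
=\frac{2}{p^2}\|\zeta\|_p^{2-p}\Big\la\zeta^p\log\frac{\zeta^p}{\la\zeta^p\ra}\Big\ra
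\leq\frac1{2\rho}\|\zeta\|_p^{2-p}\la\zeta^{p-2}|\partial\zeta|^2\ra
\leq\frac1{2\rho}\|\partial X\|_p^2 .
\]
Integrating and taking the maximum over $X$, we get
$M(p)^2\leq M(2)^2+\frac{A^2}{2\rho}\int_2^pM(s)^2\,ds$ for $p\in[2,q]$. The
claim follows from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:field}]
Let $k<d/2$. If $k\geq1$, assume the result for $\W_{k-1}$ and all exponents.
Fix $q\geq2$, and define $M(p)$ from the family $\{u_W(0):W\in\W_k\}$. Let
$(U,V)$ be a cut of a word in $\W_k$, and let $p\in[2,q]$.

If $\deg U=0$, then $\|S(U,u_V)\|_p\leq\kappa M(p)$ by \eqref{eq:S0}. If
$\deg U\geq1$, then $k\geq1$ and $V\in\W_{k-1}$. In this case \eqref{eq:S1},
Proposition~\ref{p:row} and the induction hypothesis give
\begin{equation}\label{eq:lower}
\|S(U,u_V)\|_p\leq\|S(U,u_V)\|_q\les1 .
\end{equation}
Since $M\geq1$, we see from \eqref{eq:sens} that Lemma~\ref{l:gronwall} applies
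with $A=A(d,\delta,\rho,q)$. Hence $M(q)\les M(2)$.

It remains to bound $\|u_W\|_2$ for $W\in\W_k$. By \eqref{eq:energy} for
stationary fields, deleting a leftmost letter $a_i$ or $T_{ij}$ costs at most a
factor $\delta^{-1}$. We may therefore assume that $W$ is empty, in which case
$u_W=1$, or that $W$ begins with $\Lambda$. In the second case $\la u_W\ra=0$.
Applying \eqref{eq:lsi} to $1+tu_W(0)$ and letting $t\to0$, we obtain the
spectral gap inequality
\[
\|u_W\|_2^2\leq\frac1{2\rho}\|\partial u_W(0)\|_2^2 .
\]
In every cut of $W$, the word $U$ also begins with $\Lambda$. So the right-hand
side is $\les1$ by \eqref{eq:sens} and \eqref{eq:lower}.
\end{proof}

\subsection{Estimates on row norms: proof of Proposition~\ref{p:row}}
\label{s:rows}

Words of degree zero are covered by \eqref{eq:deg0}. For the others we estimate
the second moment directly, and then raise the exponent.

\subsubsection{$p=2$}\label{s:p2}

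For a bounded stationary operator $K$, let $\|K\|_\HS=\|r_K\|_2$. This is the
Hilbert--Schmidt norm per unit volume. Multiplying a row vector by a bounded
stationary operator $B$ shows that $\|KB\|_\HS\leq\|K\|_\HS\|B\|_\op$. Also
$\|K\|_\HS=\|K^*\|_\HS$, by \eqref{eq:swap} with $g=1$. Together these give
\begin{equation}\label{eq:ideal}
\|AKB\|_\HS\leq\|A\|_\op\|K\|_\HS\|B\|_\op
\end{equation}
for bounded stationary operators $A,K,B$.

Whatever its mass, $\Lambda$ is a Fourier multiplier on $[-\pi,\pi]^d$ with
symbol
\[
\Big(\nu+4\sum_{i=1}^d\sin^2\frac{\xi_i}2\Big)^{-1/2}\leq\frac{\pi}{2|\xi|}.
\]
For $m\geq0$, let $\Lambda_m$ be the multiplier obtained by restricting this
symbol to the shell $2^{-m-1}\pi<\max_i|\xi_i|\leq2^{-m}\pi$. The shell occupies
a fraction at most $2^{-md}$ of the cube, so by Plancherel's identity
\begin{equation}\label{eq:shell}
\|\Lambda_m\|_\op\leq2^m,\qquad\|\Lambda_m\|_\HS\leq2^m\,2^{-md/2}.
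\end{equation}

A word of degree $k\geq1$ has the form $W=B_0\Lambda B_1\cdots\Lambda B_k$ with
$\prod_j\|B_j\|_\op\leq\kappa$. We expand each $\Lambda$ as $\sum_m\Lambda_m$.
In each resulting term we apply \eqref{eq:ideal}, taking for $K$ a factor
$\Lambda_{m_j}$ with the largest index. By \eqref{eq:shell} and the inequality
$\max_jm_j\geq(m_1+\cdots+m_k)/k$,
\begin{equation}\label{eq:HS}
\|r_W\|_2\leq\kappa\sum_{m_1,\ldots,m_k\geq0}
2^{m_1+\cdots+m_k}\,2^{-\frac d2\max_jm_j}
\leq\kappa\Big(\sum_{m\geq0}2^{m(1-\frac d{2k})}\Big)^k .
\end{equation}
The infinite expansion is justified by Fatou's lemma, since the partial sums of
$\sum_m\Lambda_m$ are bounded in norm and converge strongly to $\Lambda$. The
last series in \eqref{eq:HS} converges exactly when $k<d/2$.

\subsubsection{$p>2$}

Let $1\leq k<d/2$, and assume the result for $\W_{k-1}$ and all exponents. Fix
$q\geq2$, and define $M(p)$ from the $\ell^2$-valued family
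$\{W(0,\cdot):W\in\W_k\}$. Since $|W(0,\cdot)|=r_W(0)$, we have just shown that
$M(2)\les1$. Let $(U,V)$ be a cut of a word in $\W_k$, and let $p\in[2,q]$.
\begin{itemize}
\item If $\deg U=0$, then $\|S(U,r_V)\|_p\leq\kappa\|r_V\|_p\leq\kappa M(p)$ by
\eqref{eq:S0}.
\item If $\deg V=0$, then $r_V\leq\kappa$, so
$\|S(U,r_V)\|_p\leq\kappa\|r_U\|_p\leq\kappa M(p)$.
\item Otherwise $U,U^*,V\in\W_{k-1}$, so
$\|S(U,r_V)\|_p\leq\|S(U,r_V)\|_q\les1$ by \eqref{eq:S1} and the induction
hypothesis.
\end{itemize}
By \eqref{eq:sens} and Lemma~\ref{l:gronwall}, $M(q)\les M(2)\les1$. This proves
Proposition~\ref{p:row}.\qed

\section{Discussion: pointwise vs square-summed estimates}\label{s:disc}

The dimension is restricted only once, in \eqref{eq:HS}. The condition $k<d/2$
found there is the condition for $|\xi|^{-k}$ to be square integrable near the
origin. Thus inserting bounded stationary operators between the factors of
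$\Lambda^k$ does not change the threshold. This fact takes the place of the
Green's function bounds and convolution inequalities in \cite{Gu}. The
construction of a vector potential for $F_n$ in \cite[Section 2.3]{Gu} also
disappears as a separate step, since $\Lambda F_n$ plays that role for the last
two sources and is covered by the same induction.

The pointwise approach gives information beyond Theorem~\ref{t:main}, namely the
spatial decay of $\partial_e\psi_n(x)$ and hence of the covariance of $\psi_n$.
We do not obtain this. Nor do we revisit the two-scale expansions that are
deduced from Theorem~\ref{t:main} in \cite{Gu}.

\appendix

\section{The limit of zero mass: end of the proof of Theorem~\ref{t:main}}
\label{s:limit}

It suffices to treat $p\geq2$. We identify a stationary square integrable field
with its value at the origin, an element of $L^2(\Omega)$. On this space $P$ and
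$a_i,\nabla_i,\nabla_i^*$ ($1\leq i\leq d$) are bounded, and so is
$(\lambda+L)^{-1}$ because $L\geq0$. All these operators are therefore weakly
continuous. Bounds in $L^p(\Omega)$ are preserved under weak limits in
$L^2(\Omega)$.

By ergodicity, a stationary field with zero mean and zero gradient vanishes.
Since $\la fLf\ra\geq\delta\|\nabla f\|_2^2$, this gives uniqueness in
\eqref{eq:cor}. Now let $d\geq2n-1$.

\emph{Step 1: $\mu\to0$.} For $1\leq m<n$ we have $d\geq2m+1$. By
\eqref{eq:chi}, the fields $\chi_1,\ldots,\chi_{n-1}$ converge weakly along some
sequence $\mu\to0$, and $\mu\chi_m\to0$. The limits have mean zero and solve the
hierarchy without mass, so they are $\psi_1,\ldots,\psi_{n-1}$. It follows that
$\chi_n$ converges weakly to $(\lambda+L)^{-1}F_n=\psi_n^\lambda$. The bounds on
$\nabla\psi_n^\lambda$ and $\psi_n^\lambda$ in Theorem~\ref{t:main} now follow
from \eqref{eq:chi} with $m=n$.

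\emph{Step 2: $\lambda\to0$.} Along some sequence $\lambda\to0$, the gradients
$\nabla\psi_n^\lambda$ converge weakly to a stationary zero-mean field $g$ with
$\|g\|_p\les1$. Then $\lambda\psi_n^\lambda=F_n-\nabla^*a\nabla\psi_n^\lambda$
converges weakly to $h=F_n-\nabla^*ag$. We have $\la h\ra=0$ and
$\nabla h=\lim\lambda\nabla\psi_n^\lambda=0$, so $h=0$. The identities
$\nabla_ig_j=\nabla_jg_i$ also pass to the limit. Summing $g$ along paths from
the origin therefore defines a field $\psi$ with $\nabla\psi=g$ and
$L\psi=F_n$, which proves (i).

If $d\geq2n+1$, then $\psi_n^\lambda$ itself converges weakly along a further
subsequence. The limit is stationary, has mean zero and gradient $g$, and
inherits the moment bound. It is the corrector $\psi_n$, which proves (ii).\qed

\end{document}
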